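\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cl}[1]{\langle #1 \rangle}

\begin{document}

\title[Nested intervals and R\'emy's chain]{Nested intervals and the Doob--Martin boundary of R\'emy's chain}
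\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J50, secondary 60G09, 60J10}

\keywords{binary tree, Doob--Martin boundary, exchangeability, didendritic system, laminar family, real tree}


\begin{abstract}
R\'emy's chain grows a uniform random planar binary tree one leaf at a time.
Evans, Gr\"ubel and Wakolbinger showed that the points of its Doob--Martin
boundary, or equivalently the ergodic exchangeable random didendritic systems,
are obtained by sampling from a rooted $\bR$-tree that carries a diffuse
probability measure and a randomized rule for telling left from right.

We give a short proof of their theorem. The subtrees of a finite binary tree
are drawn as subintervals of the unit interval, and a diagonal argument
produces countably many limiting intervals. Binary branching forces the triples
of points that these intervals fail to separate to meet each line in a certain
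direction at most once, so they form a null set. The $\bR$-tree, the measure
and the left--right rule are then read off from the intervals. The proof does
not use the representation theory of exchangeable arrays, and the $\bR$-tree
it produces is compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{S:intro}

R\'emy's algorithm \cite{Remy} builds random binary trees $T_1,T_2,\ldots$ by
adding one leaf at each step. By a \emph{binary tree} we mean a finite rooted
tree in which each vertex is either a leaf or has one left and one right child.
We index the chain by the number of leaves, so $T_1$ is a single vertex. The
step from $T_n$ to $T_{n+1}$ is as follows.
\begin{itemize}
\item Choose a vertex $v$ of $T_n$ uniformly at random.
\item Insert a new vertex immediately above $v$, with $v$ and a new leaf as its
children.
\item Toss a fair coin to decide which of the two is the left child.
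\end{itemize}

The Doob--Martin boundary of this chain was determined by Evans, Gr\"ubel and
Wakolbinger \cite{EGW}. As with dense graph limits \cite{Lovasz}, convergence
to the boundary is convergence of the laws of random subobjects, in this case
the subtrees spanned by a fixed number of random leaves. Labeling the sampled
leaves turns a boundary point into an ergodic exchangeable random
\emph{didendritic system}, a kind of infinite binary tree with leaf set $\bN$.
Their main result \cite[Theorem~8.2]{EGW} says that these systems are exactly
the ones generated by an ensemble $(\SSS,\theta,\mu,W)$. Here $(\SSS,\theta)$ is
a rooted $\bR$-tree, the leaves are independent draws from the diffuse measure
$\mu$, and the function $W$ uses one additional uniform variable per leaf to
decide which of two leaves lies to the left. Our purpose is to give a simpler
proof of this result, which appears below as Theorem~\ref{T:main}.

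The proof in \cite{EGW} begins by discarding the left--right order. It uses
de~Finetti's theorem to define an ultrametric on $\bN$, embeds this in an
$\bR$-tree, and passes to a core of that tree. The measure $\mu$ is found with
the help of an argument of Gufler \cite{Gufler}. The order is finally recovered
from the Aldous--Hoover--Kallenberg theorem, together with a lemma that
eliminates the random variables attached to pairs of leaves. The
characterization is presented again, with corrected axioms, in \cite{EW}.
Geldbach \cite{Geldbach} follows the same route for trees that need not be
binary and also obtains a unique representative. For unordered trees, Forman,
Haulk and Pitman \cite{FHP} construct a representing $\bR$-tree by a different
exchangeability argument and deduce from it a representation by nested
intervals.

The earlier work closest to ours is that of Gerstenberg \cite{Ger}. He keeps
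the order, regards an ordered tree as a system of intervals, and describes the
boundary up to homeomorphism by compact subsets of a triangle in place of
$\bR$-trees. The idea of taking limits of intervals and then sampling with
uniform variables is his. It is related to Aldous' coding of binary trees by
triangulations of the circle \cite{Aldous}, which L\"ohr and Winter \cite{LW}
used to prove a compactness theorem for unrooted, unordered binary trees.
Gerstenberg controls exceptional configurations with a lemma on isolated points
in the Sorgenfrey plane, and our null set argument is a relative of that lemma.
The device of metrizing a tree by placing summable weights on it can be found
in \cite[Section~2.4]{LW}.

What we add is the observation that, for binary trees, it is enough to follow
the countably many intervals indexed by pairs of rationals, and that a few
lines then show that they determine the limit. Countability in turn yields the
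$\bR$-tree at once. No topology on a space of limit objects and no continuity
theorem is required. Unlike \cite{Ger,Geldbach}, we do not look for a unique
representative of a boundary point; uniqueness is not part of the theorem.

The representation of an ergodic system is obtained in three steps.

(i) By the reverse martingale theorem, the system is the limit of a
deterministic sequence of finite binary trees (Section~\ref{S:limits}).

(ii) Along a subsequence, these trees give rise to a countable family of open
intervals, any two nested or disjoint, such that almost every triple of points
has exactly two of its members in one of the intervals
(Section~\ref{S:intervals}). This is the heart of the proof.

(iii) Giving the $k^{\mathrm{th}}$ interval weight $2^{-k}$ produces a compact
$\bR$-tree $\SSS$ and a map $\pi:(0,1)\to\SSS$ (Section~\ref{S:tree}). The
measure $\mu$ is the image of Lebesgue measure, and $W$ compares randomly chosen
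preimages under $\pi$ (Section~\ref{S:sampling}).

Section~\ref{S:background} contains the definitions, and
Section~\ref{S:boundary} translates the theorem into a description of the
boundary. Apart from textbook probability, the only result we quote is the
metric characterization of $\bR$-trees stated in Section~\ref{S:tree}.

\section{Background on binary trees and didendritic systems}
\label{S:background}

Put $[n]:=\{1,\ldots,n\}$. A \emph{labeled tree} on a finite set $F$ is a binary
tree whose leaves are labeled bijectively by $F$. Its \emph{shape} is the
underlying binary tree. The subtree \emph{spanned} by a nonempty set of leaves
consists of these leaves and their most recent common ancestors, with the
inherited ancestral and left--right relations.

\begin{notation}
Write $i\wedge j$ for the most recent common ancestor of the leaves $i$ and $j$.
For distinct leaves $i,j,k$, write $i\lhd j$ if $i$ lies to the left of $j$,
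and write $ij|k$ if $i\wedge j$ is not an ancestor of $k$ or, equivalently, if
$i\wedge k=j\wedge k$.
\end{notation}

Exactly one of $ij|k$, $ik|j$, $jk|i$ holds. The relations $\lhd$ and
$\cdot\cdot|\cdot$ are inherited by spanned subtrees, and \emph{they determine
the labeled tree}. Indeed, the leaves below $i\wedge j$ are $i$, $j$ and those
$k$ for which $ij|k$ fails. These sets of leaves determine the ancestral
relations, and $\lhd$ orders the children of each vertex.

The next definition is that of \cite{EGW}, including the axiom (D5) added in
\cite{EW} and in the corrigenda to \cite{EGW}.

\begin{definition}
A \emph{didendritic system} $\DD$ consists of an equivalence relation $\equiv$
on $\bN\times\bN$, with classes $\cl{i,j}$, and two strict partial orders $<_L$
and $<_R$ on the classes, subject to the following conditions. We abbreviate
$\cl{i,i}$ to $i$ and write $a<b$ if $a<_Lb$ or $a<_Rb$.
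\begin{itemize}
\item[(D1)] $\cl{i,j}=\cl{j,i}$, and $(i,i)$ is the only member of its class.
\item[(D2)] If $i\ne j$, then $\cl{i,j}<_Li$ and $\cl{i,j}<_Rj$, or the same
holds with $i$ and $j$ interchanged.
\item[(D3)] The relations $a<_Lb$ and $a<_Rb$ never hold together.
\item[(D4)] If $a<_Lb<c$, then $a<_Lc$. If $a<_Rb<c$, then $a<_Rc$.
\item[(D5)] If $i,j,k$ are distinct, then exactly two of
$\cl{i,j},\cl{i,k},\cl{j,k}$ are equal, and their common value is $<$ the third.
\end{itemize}
\end{definition}

Call a sequence of labeled trees on $[1],[2],\ldots$ \emph{consistent} if each
is the subtree of the next spanned by its labels. The union of such a sequence
is a didendritic system: $\cl{i,j}$ is the vertex $i\wedge j$, and $a<_Lb$
(respectively, $a<_Rb$) means that $b$ is in the left (respectively, right)
subtree at $a$. Every didendritic system arises in this way. This is
\cite[Proposition~5.8]{EW}, and we include a proof for completeness.

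\begin{lemma}
\label{L:finite}
Let $\DD$ be a didendritic system and let $F\subset\bN$ be finite and nonempty.
The classes $\cl{i,j}$, $i,j\in F$, are the vertices of a labeled tree $\DD_F$
on $F$ in which $\cl{i,j}$, $<_L$ and $<_R$ have the meanings just described.
\end{lemma}

\begin{proof}
We use induction on $\#F$, the case of one label being trivial. By (D4), $<$ is
a strict partial order. Let $r$ be minimal among the classes $\cl{i,j}$ with
distinct $i,j\in F$. Whenever $r=\cl{i,j}$ with $i,j\in F$ and
$k\in F\setminus\{i,j\}$, minimality and (D5) show that one of
$\cl{i,k},\cl{j,k}$ equals $r$ and the other exceeds $r$. Hence each $k\in F$ has
a partner $k'\in F\setminus\{k\}$ with $r=\cl{k,k'}$. Applying the same
observation to this pair, and using (D2), gives $r\le\cl{k,\ell}$ for all
$k,\ell\in F$.

By (D2) and (D3), the sets $F_L:=\{k\in F:r<_Lk\}$ and $F_R:=\{k\in F:r<_Rk\}$
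are nonempty and partition $F$. If $r<_L\cl{k,\ell}$, then $k,\ell\in F_L$ by
(D4), and similarly on the right. If $r=\cl{k,\ell}$, then $k$ and $\ell$ are on
opposite sides by (D2). These three cases are exhaustive, so the converse
implications hold too. By (D3) and (D4), a class formed from $F_L$ and a class
formed from $F_R$ are distinct and incomparable. Thus $\DD_F$ is the tree with
root $r$, left subtree $\DD_{F_L}$ and right subtree $\DD_{F_R}$.
\end{proof}

We therefore identify $\DD$ with the consistent sequence
$(\DD_{[n]})_{n\in\bN}$, and use the $\sigma$-field generated by these trees.

\begin{definition}
For a permutation $\sigma$ of $\bN$ that moves finitely many points, let
$\DD^\sigma$ be the system in which $i$ plays the role that $\sigma(i)$ plays in
$\DD$. A random didendritic system $\DD$ is \emph{exchangeable} if every
$\DD^\sigma$ has the same distribution as $\DD$. It is \emph{ergodic} if, in
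addition, $\bP\{\DD\in A\}\in\{0,1\}$ for each measurable $A$ such that
$\{\DD\in A\}=\{\DD^\sigma\in A\}$ almost surely for all $\sigma$.
\end{definition}

\section{Ergodic didendritic systems as limits of finite trees}
\label{S:limits}

\begin{definition}
Given a binary tree $\bt$ with at least $m$ leaves, draw $m$ leaves uniformly
without replacement, label them $1,\ldots,m$ in the order drawn, and let
$R_m^{\bt}$ be the labeled tree they span. A random didendritic system $\DD$ is
the \emph{limit} of a deterministic sequence of binary trees $(\bt_n)_{n\in\bN}$
if the number of leaves of $\bt_n$ tends to infinity and $R_m^{\bt_n}$ converges
in distribution to $\DD_{[m]}$ for every $m$.
\end{definition}

The following argument is standard in the theory of exchangeability.

\begin{proposition}
\label{P:limit}
Every ergodic exchangeable random didendritic system $\DD$ is the limit of a
sequence of binary trees.
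\end{proposition}

\begin{proof}
Fix a labeled tree $\tilde\bs$ on $[m]$, and for $n\ge m$ put
\[
f_n(\DD):=\frac1{n!}\sum_\sigma\ind\{(\DD^\sigma)_{[m]}=\tilde\bs\},
\]
where $\sigma$ ranges over the permutations of $[n]$. This is the value of
$\bP\{R_m^{\bt}=\tilde\bs\}$ when $\bt$ is the shape of $\DD_{[n]}$. By
exchangeability, it is also the conditional probability of
$\{\DD_{[m]}=\tilde\bs\}$ given the events $\{\DD\in A\}$ with $A$ invariant
under permutations of $[n]$. These $\sigma$-fields decrease with $n$, so
$f_n(\DD)$ converges almost surely by the reverse martingale theorem. The
function $\limsup_nf_n$ is invariant under all finite permutations. The limit is
therefore almost surely constant, and by bounded convergence it equals
$\bP\{\DD_{[m]}=\tilde\bs\}$. Choose one realization for which this convergence
holds for all of the countably many $\tilde\bs$, and let $\bt_n$ be the shape of
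$\DD_{[n]}$ in that realization.
\end{proof}

\section{A laminar family associated with a sequence of binary trees}
\label{S:intervals}

A family of intervals is \emph{laminar} if any two of its members are nested or
disjoint. It \emph{separates} a triple of distinct points if some member
contains exactly two of them.

\begin{notation}
Let $\bt$ be a binary tree with $N$ leaves. Assign the \emph{cell}
$[\frac{k-1}N,\frac kN)$ to the $k^{\mathrm{th}}$ leaf from the left, and write
$\bt(x)$ for the leaf whose cell contains $x\in(0,1)$. The \emph{block} of a
vertex is the union of the cells of the leaves in the subtree rooted there. For
$0<p<q<1$, let $I^{\bt}(p,q)$ be the smallest block containing $p$ and $q$.
\end{notation}

The blocks form a laminar family of intervals. Binary branching enters through
the following fact: if $p<q<r$, with $p$ and $r$ in different cells, then
\begin{equation}
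\label{E:binary}
r\notin I^{\bt}(p,q)\qquad\text{or}\qquad p\notin I^{\bt}(q,r).
\end{equation}
Indeed, $I^{\bt}(p,r)$ is the disjoint union of two blocks, one containing $p$
and the other $r$, and $q$ lies in one of them.

\begin{proposition}
\label{P:intervals}
Let $(\bt_n)_{n\in\bN}$ be binary trees whose numbers of leaves tend to
infinity. After passing to a subsequence, there is a countable laminar family
$\cJ$ of open subintervals of $(0,1)$ with the following properties.
\begin{itemize}
\item[a)] For each $J\in\cJ$ there are blocks of the trees $\bt_n$ whose
endpoints converge to those of $J$.
\item[b)] The family $\cJ$ separates Lebesgue-almost every triple in $(0,1)^3$.
\end{itemize}
\end{proposition}

\begin{proof}
By a diagonal argument, we may assume that the endpoints of $I^{\bt_n}(p,q)$
converge for all rationals $0<p<q<1$. Let $J(p,q)$ be the open interval with the
limiting endpoints, and let $\cJ$ be the family of these intervals. Then (a)
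holds, $J(p,q)$ contains the interval $(p,q)$, and each point of $J(p,q)$ lies
in $I^{\bt_n}(p,q)$ for all large $n$. If two members of $\cJ$ meet, then the
corresponding blocks meet, and so are nested, for all large $n$. One of the two
inclusions holds infinitely often and passes to the limit. Thus $\cJ$ is
laminar.

Let $B$ be the Borel set of increasing triples that $\cJ$ does not separate. We
claim that \emph{each line parallel to $(1,-1,1)$ contains at most one point of
$B$}. By Fubini's theorem and symmetry, this proves (b).

Two points of $B$ on such a line can be written as $(x,y',z)$ and $(x',y,z')$
with $x<x'$, $y<y'$ and $z<z'$. Both triples are increasing, so we can choose
rationals $p,q,r$ with
\[
x<p<x'<y<q<y'<z<r<z'.
\]
One of the alternatives in \eqref{E:binary} holds for infinitely many $\bt_n$.
If it is the first, then $J(p,q)$ omits $r$. It thus contains $x'$ and $y$ but
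not $z'$, so $(x',y,z')\notin B$. If it is the second, then $J(q,r)$ omits $p$.
It thus contains $y'$ and $z$ but not $x$, so $(x,y',z)\notin B$. Either way we
have a contradiction.
\end{proof}

\begin{corollary}
\label{C:stabilize}
In the setting of Proposition~\ref{P:intervals}, let $X_1,X_2,\ldots$ be
independent and uniform on $(0,1)$. Almost surely, for each $m$ and all large
$n$, the leaves $\bt_n(X_1),\ldots,\bt_n(X_m)$ are distinct, and in the labeled
tree on $[m]$ that they span
\begin{equation}
\label{E:relations}
\begin{split}
i\lhd j\quad&\Longleftrightarrow\quad X_i<X_j,\\
ij|k\quad&\Longleftrightarrow\quad
\text{some $J\in\cJ$ contains $X_i$ and $X_j$ but not $X_k$}.
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
Almost surely the $X_i$ are distinct, none of them is an endpoint of a member of
$\cJ$, and $\cJ$ separates every triple of them. The cells shrink, so the leaves
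are eventually distinct, and they are ordered like the $X_i$. If $J$ contains
$X_i$ and $X_j$ but not $X_k$, then by (a) the same is true of a block of
$\bt_n$ for all large $n$, and hence $ij|k$. The converse follows because every
triple is separated and only one of $ij|k$, $ik|j$, $jk|i$ can hold.
\end{proof}

\begin{example}
\label{E:two}
If $\bt_n$ is the complete binary tree with $2^n$ leaves, then $\cJ$ consists of
the open dyadic intervals. If $\bt_n$ is a path with $n$ leaves attached
alternately on the left and on the right, then $\cJ$ consists of the intervals
$(a,1-a)$ with $a\in(0,\frac12)$ rational.
\end{example}

\section{A compact real tree associated with a laminar family}
\label{S:tree}

In an $\bR$-tree $(\SSS,d)$ with root $\theta$, write $[\theta,a]$ for the
geodesic segment from $\theta$ to $a$. Define $a\wedge b$ by
$[\theta,a]\cap[\theta,b]=[\theta,a\wedge b]$, and write $a<b$ if
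$[\theta,a]\subsetneq[\theta,b]$. The distance from $\theta$ to $a\wedge b$ is the
Gromov product
\[
(a\cdot b):=\tfrac12\bigl(d(\theta,a)+d(\theta,b)-d(a,b)\bigr).
\]
We use the standard fact that a connected metric space is an $\bR$-tree if, for
some base point $\theta$ and all $a,b,c$,
\begin{equation}
\label{E:hyperbolic}
(a\cdot c)\ge\min\{(a\cdot b),(b\cdot c)\};
\end{equation}
see \cite[Chapter~3, in particular Theorem~3.40]{Evans}.

\begin{proposition}
\label{P:tree}
Let $J_1,J_2,\ldots$ be a laminar family of subintervals of $(0,1)$. There are a
compact rooted $\bR$-tree $(\SSS,\theta)$ and a Borel map $\pi:(0,1)\to\SSS$ such
that, whenever some $J_k$ contains $x$ and $y$ but not $z$,
\begin{equation}
\label{E:meets}
\pi(x)\wedge\pi(z)=\pi(y)\wedge\pi(z)<\pi(x)\wedge\pi(y).
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
g(x,y):=\sum_{k=1}^\infty2^{-k}\,\ind\{x\in J_k,\ y\in J_k\}.
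\]
The intervals that contain $y$ are totally ordered by inclusion. So either all
those containing $x$ and $y$ contain $z$, or all those containing $y$ and $z$
contain $x$. Hence $g(x,z)\ge\min\{g(x,y),g(y,z)\}$.

We take a segment of length $g(x,x)$ for each $x$, and glue the segments of $x$
and $y$ along their initial parts of length $g(x,y)$. Formally, for pairs
$a=(x,s)$ and $b=(y,t)$ with $0\le s\le g(x,x)$ and $0\le t\le g(y,y)$, set
\[
G(a,b):=\min\{s,t,g(x,y)\},\qquad d(a,b):=s+t-2G(a,b).
\]
We have $G(a,c)\ge\min\{G(a,b),G(b,c)\}$ and
$t=G(b,b)\ge\max\{G(a,b),G(b,c)\}$. Adding these gives the triangle inequality
for $d$. Identify pairs at distance zero, and let $\SSS$ be the completion. The
pairs $(x,0)$ become a single point $\theta$, and $s\mapsto(x,s)$ is a geodesic
from $\theta$ to $\pi(x):=(x,g(x,x))$. Thus $\SSS$ is connected. The Gromov
product of two pairs is $G$, so \eqref{E:hyperbolic} holds for pairs and, by
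continuity, on $\SSS$. Hence $\SSS$ is an $\bR$-tree, and
$d(\theta,\pi(x)\wedge\pi(y))=g(x,y)$.

Partition $(0,1)$ into finitely many Borel sets according to membership in
$J_1,\ldots,J_K$. If $x$ and $y$ are in the same set, then
$g(x,x)-g(x,y)\le2^{-K}$, and likewise with $x$ and $y$ interchanged. So
$d(\pi(x),\pi(y))\le2^{1-K}$, and $[\theta,\pi(x)]$ lies within distance $2^{-K}$
of $[\theta,\pi(y)]$. Therefore $\pi$ is a uniform limit of Borel maps with
finitely many values, and $\SSS$ lies within $2^{-K}$ of a finite union of
segments for each $K$. Thus $\pi$ is Borel and $\SSS$ is compact.

Finally, suppose that $J_k$ contains $x$ and $y$ but not $z$. A member of the
family that contains $z$ and one of $x,y$ meets $J_k$ without being contained in
it, so it contains $J_k$. Hence $g(x,z)=g(y,z)\le g(x,y)-2^{-k}$. Comparing
positions along $[\theta,\pi(z)]$ and along $[\theta,\pi(x)]$ gives
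\eqref{E:meets}.
\end{proof}

\section{Sampling from the real tree and ordering the sample}
\label{S:sampling}

Write $\lambda$ for Lebesgue measure on $[0,1]$.

\begin{definition}
An \emph{ensemble} $(\SSS,\theta,\mu,W)$ consists of a complete separable
$\bR$-tree $\SSS$, a root $\theta\in\SSS$, a diffuse probability measure $\mu$ on
$\SSS$, and a Borel function $W:(\SSS\times[0,1])^2\to\{0,1\}$. Let
$(\xi_i,U_i)$, $i\in\bN$, be independent with distribution $\mu\otimes\lambda$,
and put $W_{ij}:=W(\xi_i,U_i,\xi_j,U_j)$. The ensemble is \emph{admissible} if
the following hold almost surely.
\begin{itemize}
\item[(A1)] Two of the points $\xi_1\wedge\xi_2$, $\xi_1\wedge\xi_3$,
$\xi_2\wedge\xi_3$ are equal, and their common value is $<$ the third.
\item[(A2)] If $\xi_1\wedge\xi_2=\xi_1\wedge\xi_3<\xi_2\wedge\xi_3$, then
$W_{12}=W_{13}$.
\item[(A3)] $W_{12}=1-W_{21}$.
\end{itemize}
\end{definition}

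These are the three hypotheses of \cite[Theorem~8.2]{EGW}, with the segment
$[\theta,a]\cap[\theta,b]$ represented by its endpoint $a\wedge b$.

\begin{proposition}
\label{P:generate}
For an admissible ensemble there is almost surely a unique didendritic system
$\DD$ such that, for $i\ne j$ and $k\ne\ell$,
\begin{equation}
\label{E:generate}
\begin{split}
(i,j)\equiv(k,\ell)\quad&\Longleftrightarrow\quad
\xi_i\wedge\xi_j=\xi_k\wedge\xi_\ell,\\
\cl{i,j}<_Li\text{ and }\cl{i,j}<_Rj\quad&\Longleftrightarrow\quad W_{ij}=1.
\end{split}
\end{equation}
This system, which we say is \emph{generated} by the ensemble, is exchangeable
and ergodic.
\end{proposition}

\begin{proof}
Work on the almost sure event that (A1)--(A3) hold for all choices of distinct
indices. We construct a labeled tree satisfying \eqref{E:generate} on each
finite $F\subset\bN$ by induction on $\#F$, starting from a single vertex.

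Suppose that $\#F\ge2$, and fix $i_0\in F$. Let $r$ be the point nearest to
$\theta$ among $\xi_{i_0}\wedge\xi_j$, $j\in F\setminus\{i_0\}$. Then
$r\le\xi_i\wedge\xi_j$ for all $i,j\in F$. Declare $i$ and $j$ equivalent if
$i=j$ or $r<\xi_i\wedge\xi_j$. This relation is transitive by
\eqref{E:hyperbolic}. It has at least two classes by the choice of $r$, and at
most two by (A1). Call them $F_L$ and $F_R$. By (A2), $W_{ij}$ does not change
as $j$ ranges over the class not containing $i$. Together with (A3), this shows
that $W_{ij}$ is constant on $F_L\times F_R$ and takes the opposite value on
$F_R\times F_L$. Name the classes so that $W_{ij}=1$ on $F_L\times F_R$, and make
the trees on $F_L$ and $F_R$ the left and right subtrees of a new root. A point
$\xi_i\wedge\xi_{i'}$ with distinct $i,i'\in F_L$ and a point
$\xi_j\wedge\xi_{j'}$ with distinct $j,j'\in F_R$ both differ from $r$. They also
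differ from each other, since otherwise $r<\xi_i\wedge\xi_j$. So
\eqref{E:generate} holds on $F$.

In any labeled tree satisfying \eqref{E:generate},
\begin{equation}
\label{E:ensemble_relations}
i\lhd j\ \Longleftrightarrow\ W_{ij}=1,\qquad\qquad
ij|k\ \Longleftrightarrow\ \xi_i\wedge\xi_k=\xi_j\wedge\xi_k.
\end{equation}
These relations determine the tree and do not involve $F$. The trees are
therefore unique and consistent, and they define $\DD$ as a measurable function
of $((\xi_i,U_i))_{i\in\bN}$. Permuting this sequence by $\sigma$ turns $\DD$
into $\DD^\sigma$, so $\DD$ is exchangeable. An event $\{\DD\in A\}$ as in the
definition of ergodicity agrees almost surely with the symmetric event
$\bigcap_\sigma\{\DD^\sigma\in A\}$, which is trivial by the Hewitt--Savage
zero--one law.
\end{proof}

\begin{proposition}
\label{P:represent}
If a random didendritic system $\DD$ is the limit of a sequence of binary trees,
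then it has the same distribution as the system generated by an admissible
ensemble in which $\SSS$ is compact.
\end{proposition}

\begin{proof}
Let $\DD$ be the limit of $(\bt_n)_{n\in\bN}$. Pass to the subsequence and take
the family $\cJ$ given by Proposition~\ref{P:intervals}. Let $\SSS$, $\theta$ and
$\pi$ be given by Proposition~\ref{P:tree} for an enumeration of $\cJ$.

Let $X$ be uniform on $(0,1)$, let $\mu$ be the distribution of $\pi(X)$, and let
$(\nu_a)_{a\in\SSS}$ be a regular conditional distribution of $X$ given
$\pi(X)=a$. Define Borel functions
\[
\begin{split}
\psi(a,u)&:=\inf\{x\in[0,1]:\nu_a([0,x])\ge u\},\\
W(a,u,b,v)&:=\ind\{\psi(a,u)<\psi(b,v)\}.
\end{split}
\]
Take $(\xi_i,U_i)$ independent with distribution $\mu\otimes\lambda$, and put
$X_i:=\psi(\xi_i,U_i)$. Since $\psi(a,\cdot)$ is the quantile function of
$\nu_a$, the pair $(\xi_i,X_i)$ is distributed as $(\pi(X),X)$. Thus the $X_i$
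are independent and uniform, and almost surely
\[
\xi_i=\pi(X_i),\qquad W_{ij}=\ind\{X_i<X_j\}.
\]

Almost surely $\cJ$ separates every triple of the $X_i$. By \eqref{E:meets},
condition (A1) holds and, for distinct $i,j,k$,
\begin{equation}
\label{E:match}
\xi_i\wedge\xi_k=\xi_j\wedge\xi_k\quad\Longleftrightarrow\quad
\text{some $J\in\cJ$ contains $X_i$ and $X_j$ but not $X_k$}.
\end{equation}
A point outside an interval is on the same side of any two points inside it, so
(A2) follows. Condition (A3) holds because $X_1\ne X_2$. An atom of $\mu$ would
give $\xi_1=\xi_2=\xi_3$ with positive probability, contrary to (A1), so $\mu$ is
diffuse. Hence $(\SSS,\theta,\mu,W)$ is an admissible ensemble. Let $\DD'$ be the
system it generates.

By \eqref{E:ensemble_relations} and \eqref{E:match}, the tree $\DD'_{[m]}$
satisfies \eqref{E:relations}. By Corollary~\ref{C:stabilize}, almost surely it
is the labeled tree spanned by $\bt_n(X_1),\ldots,\bt_n(X_m)$ for all large $n$.
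These leaves are distinct with probability tending to one, and conditionally on
that event they span a copy of $R_m^{\bt_n}$. So $R_m^{\bt_n}$ converges in
distribution to $\DD'_{[m]}$. It also converges in distribution to $\DD_{[m]}$,
and $m$ is arbitrary.
\end{proof}

We can now state the theorem of Evans, Gr\"ubel and Wakolbinger, with the
addition that $\SSS$ may be taken to be compact.

\begin{theorem}
\label{T:main}
Every admissible ensemble $(\SSS,\theta,\mu,W)$ generates, through
\eqref{E:generate}, an ergodic exchangeable random didendritic system.
Conversely, every ergodic exchangeable random didendritic system has the same
distribution as the system generated by some admissible ensemble, and this
ensemble can be chosen with $\SSS$ compact. Moreover, these are precisely the
random didendritic systems that are limits of sequences of binary trees.
\end{theorem}

\begin{proof}
A system generated by an admissible ensemble is exchangeable and ergodic by
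Proposition~\ref{P:generate}. An ergodic exchangeable system is a limit of binary
trees by Proposition~\ref{P:limit}. Such a limit is distributed as the system
generated by an admissible ensemble with $\SSS$ compact by
Proposition~\ref{P:represent}.
\end{proof}

\begin{example}
The two sequences in Example~\ref{E:two} show the role of the variables $U_i$.
For the complete binary trees, $\pi$ is injective off the dyadic rationals, so
$\xi_i$ determines $X_i$ and $U_i$ is not needed. For the second sequence,
$\SSS$ is a segment and $d(\theta,\pi(x))$ is a strictly increasing function of
$\min\{x,1-x\}$. Then $\xi_i$ determines only the pair $\{X_i,1-X_i\}$, and $U_i$
supplies the fair coin toss that places leaf $i$ on the left or the right of the
path.
\end{example}

\section{The Doob--Martin boundary of the R\'emy chain}
\label{S:boundary}

It remains to translate Theorem~\ref{T:main} into the language of the chain. The
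correspondence used here is that of \cite[Sections~3--5]{EGW}.

For binary trees $\bs$ and $\bt$ with $m$ and $n$ leaves, the Doob--Martin kernel
is
\[
K(\bs,\bt):=\frac{\bP\{T_n=\bt\mid T_m=\bs\}}{\bP\{T_n=\bt\}}
\]
if $m\le n$, and is zero otherwise. The \emph{Doob--Martin boundary} is the set
of pointwise limits of functions $K(\cdot,\bt_n)$ along sequences whose numbers
of leaves tend to infinity, with the topology of pointwise convergence. Let $\bH$
be the convex set of nonnegative harmonic functions of the chain that equal $1$
at the one-vertex tree. The first step of the chain is deterministic, so starting
from the tree with two leaves, as in \cite{EGW}, changes nothing.

Give the label $n$ to the leaf that appears at time $n$. This turns $T_n$ into a
labeled tree $\tilde T_n$, and the sequence $(\tilde T_n)_{n\in\bN}$ is
consistent. Each labeled tree on $[n]$ results from exactly one sequence of
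choices in the algorithm, and all such sequences are equally likely. So
$\tilde T_n$ takes each possible value with the same probability $p_n$. Below,
$\tilde\bs$ denotes a labeled tree on $[m]$ and $\bs$ denotes its shape.

\begin{lemma}
\label{L:dictionary}
\begin{itemize}
\item[a)] If $\bt$ has at least $m$ leaves, then
$\bP\{R_m^{\bt}=\tilde\bs\}=p_mK(\bs,\bt)$.
\item[b)] The formula
\begin{equation}
\label{E:harmonic}
\bP\{\DD_{[m]}=\tilde\bs\}=p_mh(\bs)
\end{equation}
defines an affine bijection between the functions $h\in\bH$ and the distributions
of exchangeable random didendritic systems. The extreme points of $\bH$
correspond to the ergodic systems.
\end{itemize}
\end{lemma}

\begin{proof}
Given $T_n=\bt$, the labeling is uniform, so
$\bP\{R_m^{\bt}=\tilde\bs\}=\bP\{\tilde T_m=\tilde\bs\mid T_n=\bt\}$. The dynamics
ignore the labels, so Bayes' rule gives (a).

For (b), exchangeability says that the left side of \eqref{E:harmonic} depends
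only on $\bs$, so that it can be written in this form with $h\ge0$. The sum of
$p_{m+1}h(\bt)$ over the labeled trees $\tilde\bt$ on $[m+1]$ that extend
$\tilde\bs$ is $p_m\,\bE[h(T_{m+1})\mid T_m=\bs]$. Thus the measures
\eqref{E:harmonic} are consistent probability distributions exactly when
$h\in\bH$, and Kolmogorov's extension theorem gives the bijection. A nonergodic
distribution is not extreme, as we see by conditioning on a nontrivial invariant
event and on its complement. An ergodic distribution is extreme, because an
exchangeable distribution that is absolutely continuous with respect to it has an
almost surely invariant, and hence constant, density.
\end{proof}

\begin{corollary}
The following three sets of functions coincide:
\begin{itemize}
\item the Doob--Martin boundary of the R\'emy chain,
\item the set of extreme points of $\bH$,
\item the set of functions $h$ given by \eqref{E:harmonic}, where $\DD$ is
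generated by an admissible ensemble.
\end{itemize}
In particular, the full and minimal boundaries are equal. Two ensembles represent
the same boundary point if and only if the trees $\DD_{[m]}$ they generate have
the same distribution for each $m$. Boundary points converge if and only if these
distributions converge for each $m$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:dictionary}(a), the functions $K(\cdot,\bt_n)$ converge pointwise
if and only if $R_m^{\bt_n}$ converges in distribution for every $m$. The
limiting distributions are then consistent and exchangeable. So the boundary
corresponds, through \eqref{E:harmonic}, to the systems that are limits of binary
trees. Theorem~\ref{T:main} and Lemma~\ref{L:dictionary}(b) show that the three
sets coincide. The remaining assertions are read off from \eqref{E:harmonic}.
\end{proof}

\end{document}
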